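\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry,mathpazo}
\usepackage{amsmath,amssymb,amsfonts,amsthm,url,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\im}{Im}
\usepackage{hyperref}
\onehalfspace

\title[Hartogs extension and compactness]{Hartogs extension, Hankel operators,
and compactness of the $\dbar$-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\D$ be an annulus between two smooth bounded pseudoconvex domains in
$\C^n$. Suppose that the outer domain has a compact $\dbar$-Neumann operator and
that the inner boundary has a Levi-flat open piece. \c{C}elik and
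\c{S}ahuto\u{g}lu proved that, for $n\geq 3$, all Hankel operators on $\D$ with
symbols in $C(\Dc)$ are compact while the $\dbar$-Neumann operator of $\D$ is
not. We give a short proof in which both conclusions follow from Hartogs'
extension theorem and Kohn's formula. It also covers $n=2$.
\end{abstract}

\maketitle

For a bounded domain $D\subset\C^n$ we write $bD$ for the boundary,
$\|\cdot\|_D$ for the $L^2$ norm, and $P^D$ for the orthogonal projection of
$L^2(D)$ onto its subspace $A^2(D)$ of holomorphic functions. A symbol
$\phi\in L^\infty(D)$ determines the Hankel operator
$H^D_\phi f=(I-P^D)(\phi f)$, $f\in A^2(D)$. Thus $\|H^D_\phi f\|_D$ is the
distance from $\phi f$ to $A^2(D)$.

Let $\Box=\dbar\dbar^*+\dbar^*\dbar$ act on $L^2_{(0,1)}(D)$. When $\Box$ has
closed range, the $\dbar$-Neumann operator $N^D$ is the bounded operator that
inverts $\Box$ on $(\ker\Box)^\perp$ and is zero on $\ker\Box$. It exists on
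bounded pseudoconvex domains by H\"ormander's theorem \cite{Hormander65}. See
\cite{StraubeBook} for the general theory.

On a bounded pseudoconvex domain, compactness of $N^D$ forces compactness of
every Hankel operator with symbol in $C(\overline D)$. Fu and Straube
\cite[Proposition 4 and Remark 2]{FuStraube01} raised the question of a
converse. The converse holds, for instance, on smooth bounded pseudoconvex
Hartogs domains in $\C^2$ \cite{SahutogluZeytuncu17}. \c{C}elik and
\c{S}ahuto\u{g}lu \cite{CelikSahutoglu12} showed that it fails without
pseudoconvexity. Their examples are annuli, where $N$ exists by the following
result \cite[Theorem 3.5]{Shaw10}.

\begin{theorem*}[Shaw]
Let $\D_2\Subset\D_1$ be smooth bounded pseudoconvex domains in $\C^n$,
$n\geq2$, and let $\D=\D_1\setminus\Dc_2$. Then $N^\D$ exists as a bounded
operator on $L^2_{(0,1)}(\D)$. The space $\ker\Box$ is zero for $n\geq3$ and
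infinite dimensional for $n=2$.
\end{theorem*}

The aim of this note is a short proof of the next theorem, which for $n\geq3$ is
\cite[Theorem 1]{CelikSahutoglu12}. A real hypersurface is called Levi-flat if
its Levi form vanishes identically.

\begin{theorem}\label{ThmMain}
Let $\D_2\Subset\D_1$ be smooth bounded pseudoconvex domains in $\C^n$,
$n\geq2$, and let $\D=\D_1\setminus\Dc_2$.
\begin{itemize}
\item[i.] If $N^{\D_1}$ is compact on $L^2_{(0,1)}(\D_1)$, then $H^\D_\phi$ is
compact on $A^2(\D)$ for all $\phi\in C(\Dc)$.
\item[ii.] If $b\D_2$ is Levi-flat in a neighborhood of some point $p\in b\D_2$,
then $N^\D$ is not compact on $L^2_{(0,1)}(\D)$.
\end{itemize}
\end{theorem}

Part i.\ is the easy half, and our argument for it is essentially that of
\cite{CelikSahutoglu12}. The simplification is in part ii. Compactness of
$N^\D$ would force every weakly null sequence $g_k$ with $\dbar g_k$ bounded to
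approach $A^2(\D)$. But holomorphic functions extend across the hole, so they
cannot concentrate at $b\D_2$. It is therefore enough to write down one such
sequence that does concentrate there.

\begin{example}
In the example of \cite{CelikSahutoglu12}, $\D$ is given near $p$ by $|z_3|>c$.
There we take $g_k=\sqrt{k}\,\chi\,(c/z_3)^k$, where $\chi$ is a fixed cut-off
function. On a general Levi-flat piece, $c/z_3$ is replaced by a function
$e^{iw}$ whose $\dbar$ is only required to vanish on the boundary.
\end{example}

\begin{remark}
The proof of ii.\ in \cite{CelikSahutoglu12} converts compactness of $N^\D$ into
a compactness estimate. It then transfers the estimate to the non-smooth domain
$\D\cap B(p,r)$, using the weighted Morrey--Kohn--H\"ormander formula and the
exhaustion procedure of \cite{Straube97}. (This transfer is the reason for the
restriction $n\geq3$ there.) Finally it invokes Catlin's theorem that a complex
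hypersurface in the boundary obstructs compactness. We use none of these steps.

One could also avoid the transfer by running the proof of Catlin's theorem in
\cite[Proposition 9]{FuStraube01} directly on $\D$. That argument needs only one
complex hypersurface in the boundary. However, it requires straightening the
hypersurface holomorphically, enclosing the domain locally between two products
with wedges, proving that restriction between the Bergman spaces of the wedges
is not compact, and propagating convergence along discs. Here Hartogs' theorem,
which is needed for i.\ in any case, takes the place of the propagation. The
estimates reduce to integrating $e^{-2\tau}$ and $(1+\tau)^2e^{-2\tau}$ in one
real variable.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Lemma \ref{LemDistance} is the standard
consequence of Kohn's formula \cite{Kohn63}; compare
\cite[Proposition 4]{FuStraube01}. Testing compactness on cut-offs of local
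functions comes from Catlin's argument, as presented in \cite{FuStraube01}. The
correction term in Lemma \ref{LemPhase} is the first step in the usual almost
holomorphic extension of a CR function \cite[Section 2.3]{HormanderBook}.
Exponential test functions are a classical means of disproving a priori
estimates, as in \cite{Hormander65}.
\end{remark}

\section*{Proof of Theorem \ref{ThmMain}}

Besides basic functional analysis we use two textbook results.

\begin{theorem*}[Hartogs {\cite[Theorem 2.3.2]{HormanderBook}}]
Let $D\subset\C^n$, $n\geq2$, be open and let $K\subset D$ be compact with
$D\setminus K$ connected. Then every holomorphic function on $D\setminus K$
extends holomorphically to $D$.
\end{theorem*}

\begin{theorem*}[Frobenius {\cite[Chapter 19]{LeeBook}}]
Let $\theta$ be a smooth, nowhere zero, real $1$-form on a manifold, such that
$d\theta$ vanishes on $\ker\theta$. Then near each point there is a smooth real
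function $t$ with $\ker dt=\ker\theta$.
\end{theorem*}

The first lemma will be applied to $\D_1$ in part i.\ and to $\D$ in part ii.

\begin{lemma}\label{LemDistance}
Let $D$ be a bounded domain on which $N^D$ exists and is compact. If $g_k\to0$
weakly in $L^2(D)$ and $\{\dbar g_k\}$ is bounded in $L^2_{(0,1)}(D)$, then
$\|g_k-P^Dg_k\|_D\to0$.
\end{lemma}

\begin{proof}
Put $N=N^D$ and $v_k=\dbar g_k$. Exact forms are orthogonal to
$\ker\Box\subset\ker\dbar^*$, so
\[ v_k=\dbar\dbar^*Nv_k+\dbar^*\dbar Nv_k. \]
The last term is $\dbar$-closed, since the other two are, and it is orthogonal
to $\ker\dbar$. Hence it is zero. Thus $g_k-\dbar^*Nv_k\in A^2(D)$ and
\[ \|g_k-P^Dg_k\|_D^2\leq\|\dbar^*Nv_k\|_D^2=\langle v_k,Nv_k\rangle. \]
The forms $v_k$ are bounded and tend to zero as distributions, so they tend to
zero weakly. As $N$ is compact, the right-hand side tends to zero.
\end{proof}

\begin{lemma}\label{LemPhase}
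Let $M=\{\rho=0\}$ be a smooth Levi-flat hypersurface with defining function
$\rho$, and let $p\in M$. Then there is a smooth function $w$ near $p$ such that
$\im w$ is a smooth positive multiple of $\rho$ and $\dbar w=0$ at the points of
$M$.
\end{lemma}

\begin{proof}
The pullback $\theta$ of $i\partial\rho$ to $M$ is a real $1$-form whose kernel
is the complex tangent space. On this kernel $d\theta=-i\partial\dbar\rho$
vanishes, because the Levi form does. Take $t$ from the Frobenius theorem and
extend it to a smooth real function near $p$ in $\C^n$. On $M$, the form
$\dbar t$ annihilates the $(0,1)$-vectors tangent to $M$. Hence
\[ \dbar t=a\,\dbar\rho\quad\text{at the points of }M \]
for some smooth function $a$, which we also extend off $M$. If $a(p)$ were real,
adding this equation to its conjugate would give $dt=a\,d\rho$ at $p$. This is
impossible, since $dt$ does not vanish on $T_pM$. So, changing the signs of $t$
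and $a$ if necessary, we have $\im a<0$ near $p$. Now take $w=t-a\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Hartogs' theorem (see Remark \ref{RemConnected} for connectedness), each
$f\in A^2(\D)$ has a unique holomorphic extension $Ef$ to $\D_1$. It is bounded
on $\Dc_2$, so it belongs to $A^2(\D_1)$. The operator $E:A^2(\D)\to A^2(\D_1)$
is the inverse of restriction, and is therefore bounded by the open mapping
theorem.

\emph{Part i.} Since $\|H^\D_\phi\|\leq\sup_\D|\phi|$, the Stone--Weierstrass
theorem allows us to assume that $\phi$ is a polynomial in $z$ and
$\overline z$. Let $f_k\to0$ weakly in $A^2(\D)$. Then $g_k=\phi Ef_k$ tends to
zero weakly in $L^2(\D_1)$, and $\dbar g_k=(Ef_k)\dbar\phi$ is bounded in
$L^2_{(0,1)}(\D_1)$. Since $P^{\D_1}g_k$ restricts to an element of $A^2(\D)$,
Lemma \ref{LemDistance} gives
\[ \|H^\D_\phi f_k\|_\D\leq\|g_k-P^{\D_1}g_k\|_{\D_1}\to0. \]
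Hence $H^\D_\phi$ is compact.

\emph{Part ii.} Apply Lemma \ref{LemPhase} to a defining function of $\D_2$, and
put $s=\im w$. Complete $s$ to smooth real coordinates
$(x,s)\in\mathbb{R}^{2n-1}\times\mathbb{R}$ centered at $p$. For small
$\delta>0$ the set $V=\{|x|<\delta,\ |s|<\delta\}$ is relatively compact in
$\D_1$ and $\D\cap V=V\cap\{s>0\}$. Moreover, on $V$ we have
$|\dbar w|\leq C|s|$, and Lebesgue measure is comparable to $dx\,ds$. Here and
below $C$ and $c$ denote positive constants independent of $k$.

Fix $\chi\in C_0^\infty(V)$ with $0\leq\chi\leq1$ and $\chi=1$ where
$|x|,|s|\leq\delta/2$. For $k\geq1$ define
\[ g_k=\sqrt k\,\chi\,e^{ikw}\in C^\infty(\Dc). \]
On $\D\cap V$,
\[ |g_k|=\sqrt k\,\chi\,e^{-ks},\qquad
|\dbar g_k|=\sqrt k\,\bigl|\dbar\chi+ik\chi\,\dbar w\bigr|\,e^{-ks}
\leq C\sqrt k\,(1+ks)\,e^{-ks}. \]
Squaring, integrating, and substituting $\tau=ks$, we obtain
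\begin{align}
\|g_k\|_\D^2+\|\dbar g_k\|_\D^2
&\leq C\int_0^\infty(1+\tau)^2e^{-2\tau}\,d\tau<\infty,\label{EqnUpper}\\
\|g_k\|_\D^2&\geq c\int_0^{\delta/2}e^{-2\tau}\,d\tau>0.\label{EqnLower}
\end{align}
Also, $g_k\to0$ uniformly on compact subsets of $\D$. So by \eqref{EqnUpper},
$g_k\to0$ weakly in $L^2(\D)$, and consequently $EP^\D g_k\to0$ weakly in
$A^2(\D_1)$. A weakly null sequence in $A^2(\D_1)$ tends to zero pointwise and
is uniformly bounded on $V\Subset\D_1$. Hence $\|EP^\D g_k\|_V\to0$.

Suppose that $N^\D$ is compact. Since $g_k$ vanishes outside $V$,
\eqref{EqnUpper} and Lemma \ref{LemDistance} yield
\[ \|g_k\|_\D=\|g_k\|_{\D\cap V}
\leq\|g_k-P^\D g_k\|_\D+\|EP^\D g_k\|_V\to0. \]
This contradicts \eqref{EqnLower}.
\end{proof}

\begin{remark}\label{RemConnected}
Connectedness of $\D$ is implicit in \cite{CelikSahutoglu12}, and it is
automatic. Suppose that $\C^n\setminus\Dc_2$ had a bounded component $G$, and
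let $q$ be a point of $\overline G$ farthest from the origin. Then $q\in b\D_2$,
and near $q$ the exterior of $\D_2$ lies in the ball $\{|z|<|q|\}$. The Levi
form of $\D_2$ would be negative definite at $q$, contrary to pseudoconvexity.
So $\D_1$ and $\C^n\setminus\Dc_2$ are connected open sets with union $\C^n$,
and their intersection $\D$ is connected by the Mayer--Vietoris sequence.
\end{remark}

\end{document}
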